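\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\aut}{\mathsf{aut}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Peel}{\mathsf{Peel}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{Schedules and parking function formulae for $\nabla m_\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
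Qiu and Zhang \cite{QZ} proved that $(-1)^{|\mu|-\ell(\mu)}\nabla m_\mu$ is Schur positive, and asked for a combinatorial formula for it. We give two subtraction-free formulae, both valid for every partition $\mu$. The first extends the schedule formula for repeated labels of \cite{IVW}, and expresses the Hilbert series as a positive sum over parking functions. The second is a positive integral sum over decorated labelled Dyck paths for $\nabla$ of the augmented monomial symmetric function. Each formula has an explicit normalising factor. It equals $1$ in the first when the labels are distinct, and in the second when the parts of $\mu$ are distinct.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BGHT}, Bergeron, Garsia, Haiman and Tesler conjectured that $(-1)^{|\mu|-\ell(\mu)}\nabla m_\mu$ is Schur positive for every partition $\mu$. The two extreme cases have well known combinatorial descriptions. For $\mu=(1^n)$ there is the \emph{shuffle theorem}, conjectured in \cite{HHLRU}, refined in \cite{HMZ} and proved by Carlsson and Mellit \cite{CM}. For $\mu=(n)$ there is the \emph{square theorem}, conjectured by Loehr and Warrington \cite{LW} and proved by Sergel \cite{Se17}.

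In \cite{Se18}, Sergel found a parking function formula when $\mu$ is a hook and proposed a conjectural model for general $\mu$. Qu and Xin \cite{QX} treated the partitions with two columns. Recently Qiu and Zhang \cite{QZ} proved the positivity conjecture in full. They use a recursion which expands the signed monomials in the functions $C_\alpha$ of \cite{HMZ}, with coefficients in $\Q_{\geq 0}[q]$. They leave open the problem of finding a combinatorial formula, ideally in terms of parking functions.

In \cite{IVW}, Iraci and Vanden Wyngaerd extended the \emph{schedule formula} of \cite{HL,HS} to paths with repeated labels. Their idea is to fix the multiset of labels on every diagonal, so that the monomial and the area are fixed and only a factorised $q$-enumerator is left. Square paths and Dyck paths can then be compared one diagonal word at a time, as in \cite{Se17}.

We apply this idea to $\nabla m_\mu$. We regard diagonal words as monomials in $q$-commuting variables, and we show that a generating function of all the $\nabla m_\mu$ factorises, with one factor for each possible label on the main diagonal. This gives a schedule formula for every $\mu$ (Theorem~\ref{thm:schedule}). It also gives a formula for the Hilbert series in which each parking function carries an explicit weight in $\N[q]$ (Theorem~\ref{thm:hilbert}).

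Next, we give a recursion which removes a smallest part of $\mu$ and involves no division. It yields an expansion of the signed augmented monomial $\pm\widetilde m_\mu$ in the $C_\alpha$ with coefficients in $\N[q]$, and hence a sum over decorated labelled Dyck paths (Theorem~\ref{thm:peeling}).

This answers the question of Qiu and Zhang for every $\mu$ up to a normalising factor. No factor is needed for the Hilbert series, nor for the whole symmetric function when $\mu$ has distinct parts. We do not obtain a formula without such a factor when $\mu$ and the monomial both have repetitions.

Several ingredients have close relatives. The strategy of expanding in the $C_\alpha$ is that of \cite{Se18,QZ}. The way in which we weight blocks is modelled on the formula of Abreu and Nigro \cite{AN} for chromatic quasisymmetric functions. The commutation in Lemma~\ref{lem:exchange} is known in the theory of noncommutative $P$-symmetric functions \cite{Hw}. Other descriptions of $\nabla$ by words and by cyclic parking functions are in \cite{CM2,KO1,KO2}.

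\section{Combinatorial definitions}

We write $[r]_q=1+q+\dots+q^{r-1}$ and $[r]_q!=[1]_q\cdots[r]_q$. In particular $[0]_q=0$.

\begin{definition}
A \emph{labelled Dyck path} of size $n$ is a sequence $\pi=((a_1,c_1),\dots,(a_n,c_n))$ in $\N\times\N_{>0}$ such that $a_1=0$, $a_{i+1}\leq a_i+1$, and $c_{i+1}>c_i$ whenever $a_{i+1}=a_i+1$. Its $i$-th vertical step has \emph{diagonal} $a_i$ and \emph{label} $c_i$, and diagonal $0$ is the \emph{main diagonal}. These paths form the set $\LD(n)$. Those whose labels are a permutation of $1,\dots,n$ form the set $\PF(n)$ of \emph{parking functions}.
\end{definition}

\begin{definition}
For $\pi\in\LD(n)$ we set $\area(\pi)=\sum_i a_i$, $x^\pi=\prod_i x_{c_i}$, and
\[
\dinv(\pi)=\#\{i<j \mid a_i=a_j,\ c_i<c_j\}+\#\{i<j\mid a_i=a_j+1,\ c_i>c_j\}.
\]
If we cut $\pi$ before every step on the main diagonal, the sizes of the pieces form a composition $\comp(\pi)\vDash n$.
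\end{definition}

\begin{definition}
Let $\mu\vdash n$ and $(n_1,\dots,n_p)\vDash n$. The \emph{brick weight} is
\[
b_\mu(n_1,\dots,n_p)\coloneqq\sum [\beta^1_1]_q\cdots[\beta^p_1]_q .
\]
The sum is over the tuples of compositions $\beta^1\vDash n_1,\dots,\beta^p\vDash n_p$ whose parts, taken together, rearrange to $\mu$.
\end{definition}

For example $b_{21}(3)=2+q$, $b_{21}(2,1)=b_{21}(1,2)=1+q$ and $b_{21}(1,1,1)=0$. The weight does not depend on the order of the $n_i$.

\begin{definition}
A \emph{record} of $\pi\in\PF(n)$ is a step on the main diagonal whose label exceeds all the earlier labels on the main diagonal. Cutting $\pi$ before every record gives pieces of sizes $n_1,\dots,n_p$, and we set $b_\mu(\pi)\coloneqq b_\mu(n_1,\dots,n_p)$.
\end{definition}

\begin{definition}
A \emph{diagonal word} of size $n$ is a multiset $z$ of $n$ elements of $\N\times\N_{>0}$. We list it as $(a_1,c_1),\dots,(a_n,c_n)$, by weakly increasing diagonal, and by weakly decreasing label inside each diagonal. We define $\area(z)$ and $x^z$ as for paths. We set $\aut_q(z)\coloneqq\prod[m]_q!$, where $m$ runs over the multiplicities of the distinct elements of $z$.

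For $i<j$, we say that $i$ \emph{attacks} $j$ if $a_i=a_j$, or if $a_j=a_i+1$ and $c_j>c_i$.
\end{definition}

\begin{definition}
A \emph{schedule partition} of $z$ is a set partition $\mathcal B=\{B_1,\dots,B_p\}$ of $\{1,\dots,n\}$ such that the minimum of every block lies on the main diagonal. These form the set $\SP(z)$. Write $B(j)$ for the block containing $j$. We define
\begin{align*}
w_j(\mathcal B)&\coloneqq\#\{i\in B(j)\mid i<j,\ i\text{ attacks }j\},\\
\inv(\mathcal B)&\coloneqq\#\{i<j\mid i\text{ attacks }j,\ \min B(i)<\min B(j)\},
\end{align*}
and $b_\mu(\mathcal B)\coloneqq b_\mu(\#B_1,\dots,\#B_p)$. We call the $w_j(\mathcal B)$ the \emph{schedule numbers} of $\mathcal B$.
\end{definition}

The last definition describes the decorations in our second formula.

\begin{definition}\label{def:peeling}
A \emph{pile} is a family $\nu=(\nu_j)_{j\in J}$ of positive integers, called \emph{bricks}, indexed by a finite set $J\subset\N$. Suppose that $\nu$ is nonempty. Let $s$ be the length of its shortest brick, and let $i$ be the least index with $\nu_i=s$. A \emph{move} consists of two steps.
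\begin{enumerate}
\item Perform one of the following operations.
\begin{itemize}
\item \emph{Cut}: choose $1\leq a\leq s$ and replace $\nu_i$ by $s-a$, deleting it if $a=s$.
\item \emph{Glue}: choose $j\neq i$ and $s\leq a\leq\nu_j$, delete $\nu_i$, and replace $\nu_j$ by $\nu_j+s-a$.
\end{itemize}
\item Choose a possibly empty sequence of bricks of the new pile, with distinct indices, and delete them.
\end{enumerate}
The \emph{cost} of the move is $a-1$. Its \emph{size} is the total length lost by the pile.

A \emph{peeling} of $\mu$ is a sequence $P$ of moves which takes the pile $(\mu_1,\dots,\mu_{\ell(\mu)})$ to the empty pile. We write $\Peel(\mu)$ for the set of peelings, $\cost(P)$ for the sum of the costs, and $\comp(P)\vDash|\mu|$ for the sequence of the sizes.
\end{definition}

\section{Symmetric functions}

Let $\Lambda$ be the algebra of symmetric functions over $\Q(q,t)$, with its Hall scalar product and its bases $m_\lambda,e_\lambda,h_\lambda,p_\lambda$. We use plethystic notation as in \cite{Ha}. The adjoint of multiplication by $f$ is $f^\perp$, so that $f[X-u]=\sum_i(-u)^ie_i^\perp f$. The operator $\nabla$ multiplies the modified Macdonald polynomial $\widetilde H_\mu$ by $q^{n(\mu')}t^{n(\mu)}$.

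\begin{definition}
For a pile $\nu$ with $\ell$ bricks and total length $|\nu|$, the \emph{augmented monomial} is
\[
\widetilde m_\nu\coloneqq\sum_{(r_j)\text{ distinct}}\ \prod_{j}x_{r_j}^{\nu_j},
\qquad\text{and we set}\qquad
F_\nu\coloneqq(-1)^{|\nu|-\ell}\,\widetilde m_\nu .
\]
For a partition $\mu$ we have $\widetilde m_\mu=\aut(\mu)\,m_\mu$, where $\aut(\mu)$ is the product of the factorials of the multiplicities of its parts.
\end{definition}

\begin{definition}
For $a\geq1$, the operator $C_a$ of \cite{HMZ} and the Bernstein operator $S_a$ are
\[
C_af\coloneqq\Big(-\frac1q\Big)^{a-1}[u^a]\, f\Big[X-\frac{1-1/q}{u}\Big]\sum_{r\geq0}h_ru^r,
\qquad
S_af\coloneqq[u^a]\,f\Big[X-\frac1u\Big]\sum_{r\geq0}h_ru^r .
\]
For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ we write $C_\alpha\coloneqq C_{\alpha_1}\cdots C_{\alpha_k}(1)$.
\end{definition}

We quote two identities.

\begin{proposition}[\cite{HMZ}]\label{prop:HMZ}
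We have
\[
e_n=\sum_{\alpha\vDash n}C_\alpha
\qquad\text{and}\qquad
S_a=(-q)^{a-1}\sum_{i\geq0}C_{a+i}\,e_i^\perp .
\]
\end{proposition}

Let $E(y)\coloneqq\sum_ne_ny^n$, which we also regard as a multiplication operator.

\begin{proposition}\label{prop:conjugation}
We have $E(y)\,C_a\,E(y)^{-1}=C_a+(1-q)\sum_{b\geq1}y^bC_{a+b}$.
\end{proposition}

\begin{proof}
The plethystic shift in the definition of $C_a$ multiplies $E(y)^{-1}$ by
\[
\frac{1+y/u}{1+y/(qu)}=1+(1-q)\sum_{b\geq1}y^b\Big(-\frac1{qu}\Big)^b .
\]
The factor $(-1/(qu))^b$ turns $C_a$ into $C_{a+b}$.
\end{proof}

\section{Monomial shuffle formulae}

Our starting point is the compositional refinement of the shuffle theorem.

\begin{theorem}[Compositional shuffle theorem, \cite{CM}]\label{thm:CM}
For $\alpha\vDash n$,
\[
\nabla C_\alpha=\sum_{\substack{\pi\in\LD(n)\\ \comp(\pi)=\alpha}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi .
\]
\end{theorem}

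\begin{problem}[\cite{QZ}]
Find a combinatorial formula for $(-1)^{|\mu|-\ell(\mu)}\nabla m_\mu$ in terms of parking functions.
\end{problem}

Our first formula treats each diagonal word separately.

\begin{theorem}[Schedule formula]\label{thm:schedule}
For every $\mu\vdash n$,
\[
(-1)^{n-\ell(\mu)}\nabla m_\mu=\sum_z\frac{t^{\area(z)}x^z}{\aut_q(z)}
\sum_{\mathcal B\in\SP(z)}b_\mu(\mathcal B)\,q^{\inv(\mathcal B)}\prod_{j\neq\min B(j)}[w_j(\mathcal B)]_q ,
\]
where $z$ runs over the diagonal words of size $n$.
\end{theorem}

Let us look at the two extreme cases. Suppose that $z$ has $k\geq1$ elements on the main diagonal, and let $W_j$ be the number of $i<j$ which attack $j$.

For $\mu=(1^n)$ all the brick weights equal $1$. Adding the elements to $\mathcal B$ in increasing order, the inner sum becomes $[k]_q!\prod_{j>k}[W_j]_q$. After division by $\aut_q(z)$ this is the product of $q$-binomials of \cite{IVW} for undecorated Dyck paths.

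For $\mu=(n)$ only the partition with one block contributes, and the previous product is multiplied by $[n]_q/[k]_q$. This is the ratio between square paths and Dyck paths in \cite{Se17,IVW}.

\begin{theorem}[Hilbert series]\label{thm:hilbert}
For every $\mu\vdash n$,
\[
(-1)^{n-\ell(\mu)}\langle\nabla m_\mu,h_1^n\rangle=\sum_{\pi\in\PF(n)}b_\mu(\pi)\,q^{\dinv(\pi)}t^{\area(\pi)} .
\]
\end{theorem}

Our second formula has no $q$-denominators at all.

\begin{theorem}[Peeling formula]\label{thm:peeling}
For every $\mu\vdash n$,
\begin{equation}\label{eq:Cexpansion}
(-1)^{n-\ell(\mu)}\,\widetilde m_\mu=\sum_{P\in\Peel(\mu)}q^{\cost(P)}C_{\comp(P)} .
\end{equation}
Consequently
\[
(-1)^{n-\ell(\mu)}\nabla m_\mu=\frac1{\aut(\mu)}
\sum_{\substack{\pi\in\LD(n),\ P\in\Peel(\mu)\\ \comp(\pi)=\comp(P)}}q^{\dinv(\pi)+\cost(P)}t^{\area(\pi)}x^\pi .
\]
\end{theorem}

For example, listing the peelings of $(2,1)$ gives
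\[
-m_{21}=2C_{(1,1,1)}+2(1+q)C_{(1,2)}+qC_{(2,1)}+(2+q)C_{(3)} .
\]
Theorems~\ref{thm:hilbert} and \ref{thm:peeling} both give
\[
-\langle\nabla m_{21},h_1^3\rangle=2[3]_q!+(2+q)\big((2+2q+q^2)t+(2+q)t^2+t^3\big).
\]

We prove Theorems~\ref{thm:schedule} and \ref{thm:hilbert} in Section~\ref{sec:schedule}, and Theorem~\ref{thm:peeling} in Section~\ref{sec:peeling}.

\section{Schedule numbers for monomial symmetric functions}\label{sec:schedule}

Let $h\colon\{1,\dots,K\}\to\{1,\dots,K\}$ be weakly increasing, with $h(v)\geq v$ for all $v$.

\begin{definition}
The algebra $\mathcal T_h$ is generated over $\Q(q)$ by $\zeta_1,\dots,\zeta_K$. For $v<v'$ the relations are
\[
\zeta_{v'}\zeta_v=q\,\zeta_v\zeta_{v'}\quad\text{if }v'\leq h(v),
\qquad
\zeta_{v'}\zeta_v=\zeta_v\zeta_{v'}\quad\text{otherwise}.
\]
For a word $\omega=v_1\cdots v_r$ we write $\zeta_\omega=\zeta_{v_1}\cdots\zeta_{v_r}$ and $|\omega|=r$. We call $\omega$ an \emph{$h$-word} if $v_{i+1}\leq h(v_i)$ for all $i$, and a \emph{chain} if $v_{i+1}>h(v_i)$ for all $i$. For $1\leq v\leq K+1$ we set
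\[
I_v(u)\coloneqq\sum_{\omega}(-u)^{|\omega|}\zeta_\omega ,
\]
where $\omega$ runs over the chains with all letters $\geq v$.
\end{definition}

The $\zeta_\omega$ with $\omega$ weakly increasing form a basis of $\mathcal T_h$. Sorting an arbitrary word produces one factor $q$ for each \emph{inversion}, that is, for each pair $i<j$ with $v_j<v_i\leq h(v_j)$. We have $I_{K+1}=1$ and
\begin{equation}\label{eq:Irec}
I_v(u)=I_{v+1}(u)-u\,\zeta_v\,I_{h(v)+1}(u).
\end{equation}

A pair $(v,v')$ is \emph{admissible} if $v\leq v'\leq h(v)+1$. For such a pair, let $P_a^{v,v'}$ be the sum of the $\zeta_\omega$ over the $h$-words of length $a$ whose first letter lies in $[v,v')$ and whose other letters are $\geq v'$. We set $P^{v,v'}(u)=\sum_{a\geq1}P^{v,v'}_au^a$.

\begin{lemma}\label{lem:words}
If $(v,v')$ is admissible, then $(1-P^{v,v'}(u))^{-1}=I_{v'}(u)I_v(u)^{-1}$.
\end{lemma}

\begin{proof}
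Let $H_v(u)=\sum u^{|\omega|}\zeta_\omega$, summed over the $h$-words with letters $\geq v$. The product $I_{v'}H_v$ is a signed sum over pairs $(\gamma,\omega)$ of a chain and an $h$-word.

If appending the first letter of $\omega$ to $\gamma$ gives a chain with letters $\geq v'$, move that letter to $\gamma$. Otherwise, if $\gamma$ is nonempty, move its last letter to the front of $\omega$. This is a sign-reversing involution. It is undefined exactly when $\gamma$ is empty and $\omega$ is either empty or starts with a letter $<v'$.

For $v'=v$ we get $H_v=I_v^{-1}$. In general, cut each surviving word before every letter $<v'$. The pieces are the words counted by $P^{v,v'}$. Any concatenation of such pieces is an $h$-word, because $h(r)\geq v'-1$ for all $r\geq v$.
\end{proof}

\begin{lemma}\label{lem:exchange}
For every $v$, the polynomials $I_v(u)$ and $I_v(y)$ commute. If $(v,v')$ is admissible, $B=I_{v'}$ and $D=I_{v'}-I_v$, then
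\begin{equation}\label{eq:R}
(u-y)B(y)D(u)=(u-qy)D(u)B(y)-(1-q)u\,D(y)B(u).
\end{equation}
\end{lemma}

\begin{proof}
We first record a formal consequence of \eqref{eq:R}. Put $U=D(u)B(y)$ and $U'=D(y)B(u)$. Then \eqref{eq:R} and its image under $u\leftrightarrow y$ read
\[
(u-y)B(y)D(u)=(u-qy)U-(1-q)uU',\qquad (u-y)B(u)D(y)=(qu-y)U'+(1-q)yU .
\]
Eliminate $U$ and use $(u-qy)(qu-y)+(1-q)^2uy=q(u-y)^2$. We obtain
\begin{equation}\label{eq:Rinv}
q(u-y)D(y)B(u)=(u-qy)B(u)D(y)-(1-q)y\,B(y)D(u).
\end{equation}

We now prove both claims by downward induction on $v$. There is nothing to prove for $v=K+1$.

By \eqref{eq:Irec}, $D(u)$ is the sum of the terms $u\zeta_rI_{h(r)+1}(u)$ with $v\leq r<v'$. Since \eqref{eq:R} is linear in $D$, it suffices to check it for one such term. Let $A=I_{h(r)+1}$ and $D'=A-B$. We have $v'\leq h(r)+1$. So either $v'=K+1$ and $D'=0$, or the pair $(v',h(r)+1)$ is admissible. In both cases the inductive hypothesis shows that $A(u)$ commutes with $A(y)$, and that \eqref{eq:Rinv} holds with $(A,D')$ in place of $(B,D)$.

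The generator $\zeta_r$ commutes with $A$. Every chain in $D'$ has exactly one letter in $[v',h(r)]$, and its other letters exceed $h(r)$. Hence $D'\zeta_r=q\zeta_rD'$. After moving $u\zeta_r$ to the left, the identity to be proved follows from
\[
(u-y)\big(A(y)-qD'(y)\big)A(u)=(u-qy)A(u)\big(A(y)-D'(y)\big)-(1-q)y\,A(y)\big(A(u)-D'(u)\big).
\]
The terms without $D'$ cancel, and the remaining terms are \eqref{eq:Rinv} for $(A,D')$. This proves \eqref{eq:R}.

For the commutation take $v'=v+1$, so that
\[
I_v(y)I_v(u)=B(y)B(u)-\big(B(y)D(u)+D(y)B(u)\big)+D(y)D(u).
\]
The first term is symmetric in $u$ and $y$ by induction. So is the last, which equals $uy\,\zeta_v^2I_{h(v)+1}(y)I_{h(v)+1}(u)$. By \eqref{eq:R}, $u-y$ times the bracket equals $(u-qy)U+(qu-y)U'$. This is antisymmetric, so the bracket is symmetric.
\end{proof}

We now relate $\mathcal T_h$ to $\Lambda$. Let $\mathcal F$ be the free algebra over $\Q(q)$ on symbols $\mathsf c_1,\mathsf c_2,\dots$. It acts on $\Lambda$ by $\mathsf c_a\mapsto C_a$. For each admissible pair it also maps to $\mathcal T_h$, by $\theta_{v,v'}(\mathsf c_a)=P_a^{v,v'}$.

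Fix $d\geq n$ and central variables $y_1,\dots,y_d$, and work with power series in these variables. Let $\tau_y$ be the algebra endomorphism
\[
\tau_y(\mathsf c_a)=\mathsf c_a+(1-q)\sum_{b\geq1}y^b\mathsf c_{a+b},
\qquad\text{and let}\qquad
\mathsf e(y)=\Big(1-\sum_{a\geq1}y^a\mathsf c_a\Big)^{-1}.
\]
We define $g_0=1$, $g_j=\tau_{y_j}(g_{j-1})\,\mathsf e(y_j)$ and $g=g_d$. In each term of $g$, the degree in the $y_j$ equals the sum of the indices of the $\mathsf c_a$. Finally we set
\[
\Gamma_v\coloneqq\prod_{j=1}^dI_v(y_j)^{-1},\qquad
\eta_r\coloneqq(-1)^{r-1}e_r(y_1,\dots,y_d),\qquad
\eta_\mu\coloneqq\prod_i\eta_{\mu_i}.
\]
The $\eta_\mu$ with $\mu\vdash n$ are linearly independent.

\begin{proposition}\label{prop:g}
The element $g$ has the following properties.
\begin{enumerate}
\item In $\Lambda$ we have $g\cdot1=\sum_\mu(-1)^{|\mu|-\ell(\mu)}\eta_\mu m_\mu$.
\item For every admissible pair, $\theta_{v,v'}(g)=\Gamma_{v'}^{-1}\Gamma_v$.
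\item Modulo products of two or more symbols, $g\equiv1+\sum_{a\geq1}\psi_a\mathsf c_a$, where
\[
\psi_a=\sum_{\beta\vDash a}[\beta_1]_q\,\eta_\beta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{prop:HMZ} we have $\mathsf e(y)\cdot1=E(y)$. By Proposition~\ref{prop:conjugation}, $\tau_y$ acts as conjugation by $E(y)$. Hence $g_j\cdot1=E(y_j)\,(g_{j-1}\cdot1)$, and
\[
g\cdot1=\prod_jE(y_j)=\sum_\mu e_\mu(y_1,\dots,y_d)\,m_\mu .
\]

(2) Keep the notation of Lemma~\ref{lem:exchange}, and write $P=P^{v,v'}$. Lemma~\ref{lem:words} gives $P=DB^{-1}$. Multiplying \eqref{eq:R} on the right by $B(u)^{-1}B(y)^{-1}$, we get
\[
B(y)P(u)B(y)^{-1}=P(u)+(1-q)\frac{yP(u)-uP(y)}{u-y}.
\]
The coefficient of $u^a$ on the right is $P_a+(1-q)\sum_{b\geq1}y^bP_{a+b}$. So $\theta_{v,v'}$ turns $\tau_y$ into conjugation by $I_{v'}(y)$. By Lemma~\ref{lem:words} it sends $\mathsf e(y)$ to $I_{v'}(y)I_v(y)^{-1}$. Therefore
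\[
\theta_{v,v'}(g_j)=I_{v'}(y_j)\,\theta_{v,v'}(g_{j-1})\,I_v(y_j)^{-1},
\]
and the claim follows by induction on $j$.

(3) Encode the linear part of $g_j$ as a series $\psi^{(j)}(u)$, by replacing $\mathsf c_a$ with $u^a$. The recursion for $g_j$ becomes
\[
\psi^{(j)}=\psi^{(j-1)}\,\frac{1-qy_ju}{1-y_ju}+\frac{y_ju}{1-y_ju},
\qquad\text{so that}\qquad
1+(1-q)\psi^{(d)}=\prod_j\frac{1-qy_ju}{1-y_ju}.
\]
Since $\prod_j(1-y_ju)=1-\sum_r\eta_ru^r$, we find
\[
\psi^{(d)}=\frac{\sum_r[r]_q\,\eta_ru^r}{1-\sum_r\eta_ru^r},
\]
which is the stated formula.
\end{proof}

By definition, the coefficient of $\eta_\mu$ in $\psi_{n_1}\cdots\psi_{n_p}$ is $b_\mu(n_1,\dots,n_p)$.

\begin{proposition}\label{prop:blocks}
Let $k\leq h(1)$. Modulo the ideal generated by $\zeta_1^2,\dots,\zeta_k^2$,
\[
\Gamma_{k+1}^{-1}\Gamma_1\equiv\sum_\omega\psi_{|\omega^1|}\cdots\psi_{|\omega^p|}\,\zeta_\omega .
\]
Here $\omega$ runs over the $h$-words that are empty or start with a letter $\leq k$. The factorisation $\omega=\omega^1\cdots\omega^p$ is obtained by cutting before every left-to-right minimum.
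\end{proposition}

\begin{proof}
We telescope and apply Proposition~\ref{prop:g}(2) to each factor:
\begin{equation}\label{eq:telescope}
\Gamma_{k+1}^{-1}\Gamma_1=\theta_{k,k+1}(g)\cdots\theta_{2,3}(g)\,\theta_{1,2}(g).
\end{equation}
Every term of $P_a^{v,v+1}$ contains $\zeta_v$. So Proposition~\ref{prop:g}(3) gives $\theta_{v,v+1}(g)\equiv1+\sum_a\psi_aP_a^{v,v+1}$.

Expanding the product, we obtain concatenations of $h$-words $\omega^1,\dots,\omega^p$ whose first letters satisfy $k\geq v_1>\dots>v_p$, and in which all the other letters of $\omega^i$ exceed $v_i$. Such a concatenation is an $h$-word, and its left-to-right minima are the $v_i$. Conversely, an $h$-word which starts with a letter $\leq k$ and repeats no letter $\leq k$ has exactly one such factorisation. The words which do repeat a letter $\leq k$ lie in the ideal.
\end{proof}

We can now return to paths. Fix $N\geq n$, and from now on take
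\[
K=nN,\qquad h(v)=\min(v+N-1,K).
\]
Encode a pair $(a,c)$, with $0\leq a<n$ and $1\leq c\leq N$, as the letter $aN+N+1-c$. Then the elements of $\LD(n)$ with labels $\leq N$ are exactly the $h$-words of length $n$ with first letter $\leq N$. Their dinv is their number of inversions.

Diagonal words correspond to weakly increasing words, and we write $\zeta_z$ for the corresponding basis element. Let $\ev$ be the linear map $\zeta_z\mapsto t^{\area(z)}x^z$. Theorem~\ref{thm:CM} says that, in the variables $x_1,\dots,x_N$,
\[
\nabla C_\alpha=\ev\big(\theta_{1,N+1}(\mathsf c_{\alpha_1}\cdots\mathsf c_{\alpha_k})\big)\qquad\text{for all }\alpha\vDash n .
\]
We apply this to the part of degree $n$ of $g$. By Proposition~\ref{prop:g}(1) and (2),
\begin{equation}\label{eq:master}
\sum_{\mu\vdash n}(-1)^{n-\ell(\mu)}\eta_\mu\,\nabla m_\mu=\ev\Big(\big(\Gamma_{N+1}^{-1}\Gamma_1\big)_{\deg n}\Big).
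\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Take the coefficient of $x_1\cdots x_n$ in \eqref{eq:master}. Only squarefree monomials in the $\zeta_v$ contribute, so Proposition~\ref{prop:blocks} applies with $k=N$. The words that occur are the parking functions. The main diagonal carries the smallest letters, and on it larger labels are smaller letters. So the left-to-right minima are the records. It remains to extract the coefficient of $\eta_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
A diagonal word which uses a diagonal $\geq n$ contributes $0$ to the right hand side, because some schedule number in each product vanishes. So let $z$ be a diagonal word with letters $v_1\leq\dots\leq v_n$ in $\{1,\dots,K\}$, of which $k$ lie on the main diagonal. By \eqref{eq:master}, we have to compute the coefficient $\kappa_z$ of $\zeta_z$ in $\Gamma_{N+1}^{-1}\Gamma_1$.

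We separate the repeated letters. Define $\hat h$ on $\{1,\dots,n\}$ by $\hat h(i)=\max\{j\mid v_j\leq h(v_i)\}$. For $i<j$, we have $j\leq\hat h(i)$ if and only if $i$ attacks $j$. We mark the objects attached to $\hat h$ with a hat. The assignment
\[
\phi(\zeta_v)=\sum_{i\,:\,v_i=v}\hat\zeta_i
\]
respects the relations, so it defines a homomorphism $\mathcal T_h\to\mathcal T_{\hat h}$.

A chain for $\hat h$ contains at most one copy of each letter. Hence $\phi(I_1)=\hat I_1$ and $\phi(I_{N+1})=\hat I_{k+1}$. Any two copies of the same letter $q$-commute. So the coefficient of $\hat\zeta_1\cdots\hat\zeta_n$ in $\phi(\zeta_{z'})$ is $\aut_q(z)$ if $z'=z$, and $0$ otherwise. It follows that $\aut_q(z)\kappa_z$ is the coefficient of $\hat\zeta_1\cdots\hat\zeta_n$ in $\hat\Gamma_{k+1}^{-1}\hat\Gamma_1$.

If $k=0$ this coefficient vanishes and $\SP(z)$ is empty. Otherwise we apply Proposition~\ref{prop:blocks}. The sets of letters of the factors $\omega^1,\dots,\omega^p$ form a schedule partition $\mathcal B$, listed by decreasing minima. The number of inversions between different factors is $\inv(\mathcal B)$.

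It remains to $q$-count the $\hat h$-words on a block $B$ which start with $\min B$. We insert the other elements of $B$ in increasing order. The element $j$ can be placed immediately after any of the $w_j(\mathcal B)$ letters that attack it, and nowhere else. These choices create $0,1,\dots,w_j(\mathcal B)-1$ inversions. Conversely, deleting the largest letter from an $\hat h$-word leaves an $\hat h$-word, so every word arises exactly once. Thus
\[
\aut_q(z)\,\kappa_z=\sum_{\mathcal B\in\SP(z)}q^{\inv(\mathcal B)}\prod_{B\in\mathcal B}\psi_{\#B}\prod_{j\neq\min B(j)}[w_j(\mathcal B)]_q .
\]
We conclude by extracting the coefficient of $\eta_\mu$, since $N$ is arbitrary.
\end{proof}

\section{The compositional shuffle implies the peeling formula}\label{sec:peeling}

The proof rests on a recursion which does not involve $q$. For a pile $\nu$, we write $\nu\cup b$ for the pile with an additional brick $b$, with the convention $\nu\cup0=\nu$. We write $\nu\setminus j$ for the pile without its brick of index $j$. Let $R_a\coloneqq(-1)^{a-1}S_a$.

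\begin{theorem}\label{thm:recursion}
Let $s\geq1$, and let $\nu$ be a pile whose bricks are all at least $s$. Then
\[
F_{\nu\cup s}=\sum_{a=1}^{s}R_aF_{\nu\cup(s-a)}+\sum_j\sum_{a=s}^{\nu_j}R_aF_{(\nu\setminus j)\cup(\nu_j+s-a)} .
\]
\end{theorem}

\begin{proof}
After removing the signs, the claim reads
\begin{equation}\label{eq:unsigned}
\widetilde m_{\nu\cup s}=S_s\widetilde m_\nu-\sum_{a=1}^{s-1}S_a\widetilde m_{\nu\cup(s-a)}+\sum_j\sum_{a=s}^{\nu_j}S_a\widetilde m_{(\nu\setminus j)\cup(\nu_j+s-a)} .
\end{equation}
Introduce commuting variables $\epsilon_j$, one for each brick of $\nu$, with $\epsilon_j^2=0$. For $b\geq1$ put
\[
\Phi(u)=1+\sum_j\epsilon_ju^{\nu_j},\qquad G=\prod_r\Phi(x_r),\qquad G_b=G\sum_r\frac{x_r^b}{\Phi(x_r)} .
\]
The coefficients of $\prod_j\epsilon_j$ in $G$, $G_b$ and $\epsilon_jG_b$ are $\widetilde m_\nu$, $\widetilde m_{\nu\cup b}$ and $\widetilde m_{(\nu\setminus j)\cup b}$ respectively.

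Since $\nu_j\geq s$ for all $j$, we have
\[
Q(u,v)\coloneqq\frac{vu^s\Phi(v)-uv^s\Phi(u)}{u-v}
=\sum_{a=1}^{s-1}u^av^{s-a}-\sum_j\epsilon_j\sum_{a=s}^{\nu_j}u^av^{\nu_j+s-a}.
\]
Write $Q=\sum Q_{a,b}u^av^b$. Then \eqref{eq:unsigned} is the coefficient of $\prod_j\epsilon_j$ in the identity
\begin{equation}\label{eq:generating}
G_s=S_sG-\sum_{a,b}Q_{a,b}\,S_aG_b ,
\end{equation}
which we now prove.

Let $\mathsf h$ and $\mathsf p$ be the $\Lambda$-linear maps $u^r\mapsto h_r$ and $v^r\mapsto p_r$. By definition $S_af=\mathsf h\big(u^af[X-u]\big)$. Moreover
\[
G[X-u]=\frac G{\Phi(u)},\qquad
G_b[X-u]=\frac G{\Phi(u)}\left(\mathsf p\Big(\frac{v^b}{\Phi(v)}\Big)-\frac{u^b}{\Phi(u)}\right).
\]
Put $f(u)=u^s/\Phi(u)=\sum_{r\geq1}f_ru^r$. Then
\[
L(u,v)\coloneqq\frac{Q(u,v)}{\Phi(u)\Phi(v)}=\frac{vf(u)-uf(v)}{u-v}=\sum_rf_r\sum_{a=1}^{r-1}u^av^{r-a}.
\]
The right hand side of \eqref{eq:generating} is therefore
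\[
G\cdot\Big(\mathsf h\big(f(u)\big)-\mathsf h\mathsf p\big(L(u,v)\big)+\mathsf h\big(L(u,u)\big)\Big)
=G\sum_rf_r\Big(rh_r-\sum_{a=1}^{r-1}h_ap_{r-a}\Big).
\]
By Newton's identity this equals $G\sum_rf_rp_r=G_s$.
\end{proof}

The second step of a move comes from rewriting $R_a$ in terms of the $C$ operators.

\begin{proposition}\label{prop:RtoC}
For every pile $\nu$ and every $a\geq1$,
\[
R_aF_\nu=q^{a-1}\sum_\sigma C_{a+|\sigma|}\,F_{\nu\setminus\sigma}.
\]
The sum is over the sequences $\sigma$ of bricks of $\nu$ with distinct indices, and $|\sigma|$ is their total length.
\end{proposition}

\begin{proof}
Expand $G[X-u]=G/\Phi(u)$ as a geometric series, and take the coefficient of $\prod_j\epsilon_j$. If $\ell(\sigma)$ denotes the number of bricks in $\sigma$, this gives
\[
\widetilde m_\nu[X-u]=\sum_\sigma(-1)^{\ell(\sigma)}u^{|\sigma|}\,\widetilde m_{\nu\setminus\sigma}.
\]
Hence $e_i^\perp F_\nu=\sum_{|\sigma|=i}F_{\nu\setminus\sigma}$. By Proposition~\ref{prop:HMZ} we have $R_a=q^{a-1}\sum_iC_{a+i}e_i^\perp$, and the claim follows.
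\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peeling}]
Let $\nu$ be a nonempty pile. Apply Theorem~\ref{thm:recursion} to the shortest brick selected in Definition~\ref{def:peeling}. Its two sums run over the possible cuts and the possible gluings. Applying Proposition~\ref{prop:RtoC} to each term, we get
\[
F_\nu=\sum_{M}q^{\cost(M)}\,C_{\mathsf{size}(M)}F_{M(\nu)},
\]
where $M$ runs over the moves on $\nu$, and $M(\nu)$ is the resulting pile. Every move has positive size, and $F_\varnothing=1$. So \eqref{eq:Cexpansion} follows by induction on $|\nu|$.

The second identity follows by applying $\nabla$, using Theorem~\ref{thm:CM}, and dividing by $\aut(\mu)$.
\end{proof}

\section{Concluding remarks}

The expansion \eqref{eq:Cexpansion} is an identity in $\Lambda$, so it can be combined with any compositional theorem. With the theorem of Mellit \cite{Me} it gives formulae with the same decorations for $\nabla^r\widetilde m_\mu$ and for rational slopes. With the theorem of D'Adderio and Mellit \cite{DM} it gives one for $\Theta_{e_k}\nabla\widetilde m_\mu$, in terms of paths with decorated rises.

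The main question left open is to remove the normalising factors. The factorisation \eqref{eq:telescope} shows where the difficulty lies. A label which occurs once on the main diagonal only needs the linear part of $g$. A label which occurs $m$ times needs the terms of $g$ with $m$ symbols. We can evaluate these either by distinguishing the equal labels, which costs $[m]_q!$, or by distinguishing the equal parts of $\mu$, which costs $\aut(\mu)$. An expansion of $(-1)^{|\mu|-\ell(\mu)}m_\mu$ itself in the $C_\alpha$, with explicit coefficients in $\N[q]$, would avoid both.

\end{document}
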